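\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ess}{\mathrm{Ess}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\WN}{W^{\mathrm N}}
\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
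\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\pp}{\mathfrak p}
\newcommand{\tv}{\tilde v}
\newcommand{\bV}{\mathbf V}
\newcommand{\ii}{\mathsf i}
\newcommand{\jj}{\mathsf j}

\title[Transpositions and the symplectic Springer action]{Reflection functors, transpositions and the symplectic Springer action for quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the symplectic Springer action of the whole Namikawa-Weyl group on the integral cohomology of an arbitrary smooth Nakajima quiver variety. We prove that this group is generated by Maffei's reflection functors together with explicit linear symmetries of the space of representations, which we call transpositions, and we compute the action of each generator on the tautological classes. This extends a theorem of Wu, which describes, for quivers without loops, the action of the subgroup that comes from reflection functors.
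\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quiver varieties}\label{ss:quiver}
Let $Q$ be a finite quiver with vertex set $Q_0$. Edge loops are allowed. Fix a dimension vector $v$ and a framing vector $w$. As in \cite{CB01}, we form a quiver $Q^\infty$ by adding a vertex $\infty$, joined to each $i\in Q_0$ by $w_i$ arrows. Let $\alpha_i$, $i\in Q_0^\infty$, be the simple roots, and put $\tv=v+\alpha_\infty$. The Tits form $(\alpha_i,\alpha_j)$ equals $2\delta_{ij}$ minus the number of arrows $i\to j$ in the double of $Q^\infty$. We put $p(\beta)=1-\frac12(\beta,\beta)$, and write $\beta_K$ for the restriction of a vector $\beta$ to a set of vertices $K$. Affine quivers include the quiver with one vertex and one loop.

Choose vector spaces $V_i$ of dimension $\tv_i$, and let $T^*R$ be the symplectic vector space of representations of the double of $Q^\infty$ in them. The group
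\[
G=\prod_{i\in Q_0}\GL(V_i)=\Big(\prod_{i\in Q_0^\infty}\GL(V_i)\Big)\Big/\C^*
\]
acts on it with moment map $\mu$. Let $\pp=\{\lambda\in\C^{Q_0^\infty}\mid \lambda\cdot\tv=0\}\cong\C^{Q_0}$. An integral point $\theta\in\pp$ gives the character $\bigotimes\det(V_i)^{\theta_i}$ of $G$, and we set
\[
\M^\theta_\pp=\M_\pp^\theta(v,w)=\{(r,\lambda)\in (T^*R)^{\theta-ss}\times\pp\mid\mu(r)=\lambda\}/\!/G .
\]
The fiber $\M_\lambda^\theta$ over $\lambda\in\pp$ is the Nakajima quiver variety. The word \emph{graded} refers to the $\C^*$-action with weight $1$ on $T^*R$ and weight $2$ on $\pp$. A point $\lambda\in\pp$ is \emph{generic} if $\lambda\cdot\beta\ne0$ for $0<\beta\le v$. In this case $\M_\lambda^\theta$ is smooth, affine and independent of $\theta$, and we call it $\M_\lambda$.

Throughout the paper $\theta$ is generic and $Y=\M_0^\theta(v,w)$ is nonempty. In particular $\Supp\tv$ is connected. We put $X=\Spec\C[Y]$. On each smooth quiver variety, the $G$-module $V_i\otimes V_\infty^*$ defines the \emph{tautological bundle} $\V_i$, with total Chern class $c(\V_i)$. We use the following results.
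\begin{enumerate}
\item The map $Y\to X$ is a conical symplectic resolution. If $\mu$ is flat, then $X=\M_0^0$, and $\M_\pp^0$ is the affinization of $\M_\pp^\theta$ and a graded Poisson deformation of $X$. See \cite[Proposition 2.3, Corollary 2.4, Proposition 2.5]{BL21}.
\item (Kirwan surjectivity, \cite[Theorem 1.2]{MN18}.) The Chern classes of the $\V_i$ generate the ring $H^*(Y,\ZZ)$.
\end{enumerate}

\subsection{Quiver Weyl group}
The Weyl group $W_Q$ is generated by the reflections $s_i\colon\beta\mapsto\beta-(\beta,\alpha_i)\alpha_i$ of $\ZZ^{Q_0^\infty}$ at the loop-free vertices $i\in Q_0$. It acts dually on $\pp\cong\C^{Q_0}$. We define $\sigma\bullet v$ by $\sigma\tv=\sigma\bullet v+\alpha_\infty$.

\begin{definition}
Let $W(v,w)\subset W_Q$ be the stabilizer of $\tv$. We call $v$ \emph{dominant} if $(\tv,\alpha_i)\le0$ for all $i\in Q_0$. For dominant $v$, let $S$ be the set of loop-free $i\in Q_0$ with $(\tv,\alpha_i)=0$. Let $S_\Irr$ consist of those $i\in S$ for which either $v_i=0$, or $v_i=1$ and deleting $i$ disconnects $\Supp\tv$. Put $S_\Ess=S\setminus S_\Irr$.
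\end{definition}

\subsection{Poisson deformations and Namikawa-Weyl groups}
Let $\LL$ be a codimension 2 symplectic leaf of $X$. Its slice is a Kleinian singularity, with Weyl group $\widehat W_\LL$ and Cartan space $\hat\h_\LL$. The group $\pi_1(\LL)$ acts on both through diagram automorphisms; let $W_\LL$ and $\h_\LL$ be the fixed parts. The \emph{Namikawa-Weyl group} is $\WN(v,w)=\prod_\LL W_\LL$. It acts as a reflection group on
\[
B_Y:=H^2(Y,\C)=H^2(X^\reg,\C)\oplus\bigoplus_\LL\h_\LL ,
\]
where the decomposition is that of \cite[Lemma 2.8]{Los22}. By \cite{Nam10,Nam11} there are universal graded Poisson deformations $\mathcal Y\to B_Y$ of $Y$ and $\mathcal X\to B_X=B_Y/\WN(v,w)$ of $X$, and a morphism $\mathcal Y\to\mathcal X$ over the quotient map $q\colon B_Y\to B_X$.

The family $\M_\pp^\theta$ is the pullback of $\mathcal Y$ along a linear map $\kappa\colon\pp\to B_Y$. This map sends a character to the first Chern class of the associated line bundle \cite[Proposition 3.2.1]{Los12}. It is therefore surjective.

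\subsection{Goal and structure of the paper}
Two groups act on $H^*(Y,\ZZ)$. The group $W(v,w)$ acts through reflection functors \cite{Maf02}; this is \emph{Maffei's action}. The group $\WN(v,w)$ acts by the \emph{symplectic Springer action} of McGerty and Nevins \cite{MN19}. They proved that the groups agree for Dynkin quivers, observed that this fails for other quivers, and asked for the correct general statement.

Wu \cite[Theorem 1.12]{Wu24} treats quivers without loops, assuming $(\tv,\alpha_i)\le0$ for all $i\in Q_0^\infty$. That theorem gives a homomorphism $W(v,w)\to\WN(v,w)$ intertwining the two actions on $H^*(Y,\C)$. The homomorphism is not surjective in general, so the action of the remaining elements is left open. The group $\WN(v,w)$ itself is described in \cite{Wu23,vdK25}, and its role in birational geometry in \cite{BCS22}. The simple reflections that are missed belong to imaginary roots, for which there is no reflection functor.

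We construct the missing symmetries and show that they account for the whole group. They are attached to the following data.

\begin{definition}\label{def:data}
Let $v$ be dominant. A \emph{transposition datum} is one of the following.
\begin{enumerate}
\item A \emph{balanced decomposition} $\tv=\beta+\gamma$. This means that $\beta,\gamma\in\ZZ_{\ge0}^{Q_0^\infty}$, $(\beta,\gamma)=-2$, and $(\beta,\alpha_i)=(\gamma,\alpha_i)=0$ for all $i\in\Supp\beta\cap\Supp\gamma$.
\item An \emph{affine datum}. This is the minimal imaginary root $\delta$ of a full affine subquiver of $Q$, such that $2\delta\le v$ and the \emph{level} $\ell=-(\delta,\tv)$ is $1$ or $2$.
\end{enumerate}
\end{definition}

To each datum we attach an explicit linear symplectic automorphism $\tau$ of $T^*R$ normalizing $G$, called a \emph{transposition}. Conjugation by $\tau$ turns $\V_i$ into a bundle $\V_i^\tau$, given by \eqref{eq:sub1}--\eqref{eq:sub3}. It is a tautological bundle or the dual of one, twisted by a line bundle. Our main result is the following.

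\begin{theorem}\label{thm:main}
Let $Q$, $v$, $w$ be arbitrary, let $\theta$ be generic, and let $Y=\M_0^\theta(v,w)$ be nonempty.
\begin{enumerate}
\item There is a unique homomorphism $\iota\colon W(v,w)\to\WN(v,w)$ that intertwines Maffei's action and the symplectic Springer action on $H^*(Y,\ZZ)$.
\end{enumerate}
Suppose now that $v$ is dominant, which can always be arranged by one of Maffei's isomorphisms.
\begin{enumerate}
\setcounter{enumi}{1}
\item The kernel of $\iota$ is generated by the $s_i$ with $i\in S_\Irr$, and the image is a parabolic subgroup. For $i\in S$, the element $\iota(s_i)$ fixes $c(\V_j)$ for $j\ne i$, and sends $c(\V_i)$ to $c(\V_i)^{-1}\prod_{j\ne i}c(\V_j)^{-(\alpha_i,\alpha_j)}$.
\item Every transposition $\tau$ induces the identity on $X$ and defines an element $\iota(\tau)\in\WN(v,w)$. The symplectic Springer action of $\iota(\tau)$ is the ring automorphism of $H^*(Y,\ZZ)$ that sends each $c(\V_i)$ to $c(\V_i^\tau)$.
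\item The group $\WN(v,w)$ is generated by the elements $\iota(s_i)$, $i\in S$, and the elements $\iota(\tau)$.
\end{enumerate}
\end{theorem}

By Kirwan surjectivity, the theorem determines the symplectic Springer action on the cohomology of every smooth Nakajima quiver variety. Parts (1) and (2) remove the hypotheses from Wu's theorem. Part (1) comes from a universality argument in the spirit of \cite[Section 5]{Wu24}. The main new statements are (3) and (4).

Transposing all the maps of a quiver representation is a well-known operation, which corresponds to dualizing an instanton; see \cite[Section 9]{Nak03} and \cite{Li19,Nak25}. Bellamy and Craw \cite{BC20} use such a duality, together with reflection functors, for symmetric powers of Kleinian singularities. This is our case $\ell=1$. In general our transpositions change only a part of the quiver. There is also a parallel with moduli of sheaves on K3 surfaces, where divisorial walls are crossed by spherical twists and derived duals \cite{BM14}.

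In Section \ref{sec:groups} we study the two groups and classify the imaginary roots attached to codimension 2 leaves. In Section \ref{sec:springer} we characterize the automorphisms of $\M_\pp^0$ that realize the symplectic Springer action. Parts (1) and (2) of Theorem \ref{thm:main} are proved in Section \ref{sec:maffei}, part (3) in Section \ref{sec:transp}, and part (4) in Section \ref{sec:gen}.

\section{The groups $W$ and $\WN$}\label{sec:groups}
In this section $v$ is dominant. A \emph{bridge} is an arrow of $\Supp\tv$ whose removal disconnects $\Supp\tv$.

\subsection{Generators of $W(v,w)$}\label{ss:gens}
The group $W(v,w)$ is generated by the $s_i$, $i\in S$. This is \cite[Proposition 2.1]{Wu24}. It follows from \cite[Section 5.13]{Hum90}, applied to the functional $-(\tv,\cdot)$, and loops play no role.

\begin{lemma}\label{lem:product}
No arrow joins $S_\Irr$ to $S_\Ess$. Hence $W(v,w)=W_\Irr\times W_\Ess$, where the factors are generated by the reflections at $S_\Irr$ and at $S_\Ess$.
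\end{lemma}
\begin{proof}
For $i\in S$ the dimensions at the neighbors of $i$, counted with multiplicity, add up to $2v_i$. So a vertex of $S$ of dimension $0$ has only neighbors of dimension $0$. If $i\in S_\Irr$ and $v_i=1$, then $\Supp\tv$ has two arrows at $i$, and each is a bridge to a vertex of dimension $1$. If such a vertex lies in $S$, then it meets a second arrow of $\Supp\tv$, so it lies in $S_\Irr$.
\end{proof}

The vertices with $v_i=0$ only multiply $\M_\pp^\theta$ and $\pp$ by a vector space on which $\kappa$ vanishes. The reflections at those of them that lie in $S$ act only on this factor. Whenever $v$ is dominant, we therefore delete these vertices and assume that all $v_i>0$.

\subsection{Symplectic leaves of quiver varieties}
Let $\Sigma_0$ be the set of dimension vectors of simple representations satisfying $\mu=0$.

\begin{theorem}[{\cite[Theorems 1.2, 1.3, 8.1, Corollary 5.7]{CB01}}]\label{thm:CB}
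Let $\beta>0$ be a dimension vector of a quiver.
\begin{enumerate}
\item We have $\beta\in\Sigma_0$ if and only if $(\eta,\beta-\eta)\le-2$ for all $0<\eta<\beta$. In this case $\mu^{-1}(0)$ is irreducible, its general point is simple, and the isomorphism classes of simple points form a smooth variety of dimension $2p(\beta)$.
\item Suppose that $\beta\notin\Sigma_0$ has connected support, that some $\beta_i=1$, and that $(\beta,\alpha_i)\le0$ for all $i$. Then $\Supp\beta$ has a bridge such that either
\begin{enumerate}
\item both of its ends have dimension $1$, or
\item one end has dimension $1$, and the part beyond the bridge is an affine quiver with dimension vector $m\delta$, $m\ge2$, attached at an extending vertex.
\end{enumerate}
\end{enumerate}
\end{theorem}

By (1), an element $\beta\in\Sigma_0$ is either \emph{real}, that is, $\beta=\alpha_i$ with $i$ loop-free, or \emph{imaginary}, in which case $(\beta,\alpha_i)\le0$ for all $i$. If $(\beta,\beta)=0$, then $\Supp\beta$ is affine and $\beta$ is its minimal imaginary root.

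Suppose $\tv\in\Sigma_0$. The leaves of $X=\M_0^0$ are indexed by the representation types $(\beta_0,n_0;\dots;\beta_k,n_k)$. These list the dimension vectors and multiplicities of the pairwise non-isomorphic simple summands of a semisimple representation. The leaf has dimension $2\sum p(\beta_t)$. We call the $\beta_t$ its \emph{summands}, and let $\beta_0$ be the one whose support contains $\infty$.

\begin{theorem}\label{thm:leaves}
Let $\tv\in\Sigma_0$ and let $\LL$ be a codimension 2 leaf.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.20]{BS21}.)} The graph $\Delta_\LL$ on $\{0,\dots,k\}$, with $-(\beta_t,\beta_u)$ edges between $t\ne u$, is the affine Dynkin diagram of the slice. Its minimal imaginary root is $(n_t)$. The real summands are pairwise distinct, and $n_t=1$ if $\beta_t$ is imaginary.
\item \textup{(\cite[Proposition 3.4]{Wu23}, see also \cite[Propositions 2.6, 4.7]{Wu24}.)} Write $\hat\h_\LL=\{(a_t)\mid\sum n_ta_t=0\}$, the coordinates being the affine simple roots. The component of $\kappa(\lambda)$ in $\h_\LL$ is $(\lambda\cdot\beta_t)_t$. The distinct vectors among $\beta_1,\dots,\beta_k$ form a system of simple roots of $W_\LL$. If they are all distinct, then $W_\LL=\widehat W_\LL$.
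\end{enumerate}
\end{theorem}

Loops are allowed in both \cite{BS21} and \cite{Wu23}. By (1), every summand satisfies
\begin{equation}\label{eq:minus2}
(\beta_t,\tv-\beta_t)=-2 .
\end{equation}
For a real summand this says $(\beta_t,\tv)=0$. Let $\Pi$ be the set of all summands $\beta_t$, $t\ge1$, of all codimension 2 leaves. By (2), the functionals $\lambda\mapsto\lambda\cdot\beta$, $\beta\in\Pi$, factor through $\kappa$ and are simple roots of $\WN(v,w)$. We write $s_\beta$ for the reflection of $\WN(v,w)$ in a root $\beta$.

\begin{lemma}[{cf.\ \cite[Proposition 2.7]{Wu24}}]\label{lem:sumPi}
Let $\tv\in\Sigma_0$, $0<\beta\le v$ and $(\beta,\tv-\beta)=-2$. Then $\beta$ is a sum of elements of $\Pi$. In particular $\alpha_i\in\Pi$ for $i\in S$.
\end{lemma}
\begin{proof}
We have $p(\eta)+p(\eta')=p(\eta+\eta')+1+(\eta,\eta')$. So $p(\beta)+p(\tv-\beta)=p(\tv)-1$. Also, by Theorem \ref{thm:CB}(1), a positive vector outside $\Sigma_0$ can be split in two without decreasing the sum of the values of $p$. Split $\beta$ and $\tv-\beta$ until all parts lie in $\Sigma_0$, and choose pairwise non-isomorphic simple representations for the imaginary parts. We obtain a leaf that is not open and has dimension at least $2p(\tv)-2$. Hence it has codimension 2.
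\end{proof}

\subsection{Imaginary summands}
The classification of the summands rests on the following inequality.

\begin{lemma}\label{lem:min}
Let $\beta\ne\gamma$ be imaginary elements of $\Sigma_0$ such that $I=\Supp\beta\cap\Supp\gamma$ is nonempty. Then $(\beta,\gamma)\le-2$. If equality holds, then either
\begin{enumerate}
\item $(\beta,\alpha_i)=(\gamma,\alpha_i)=0$ for all $i\in I$, or
\item $\beta$ and $\gamma$ are comparable, and the smaller one is isotropic.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\gamma\not\le\beta$. Let $\eta$ be the componentwise minimum of $\beta$ and $\gamma$, so that $\Supp\eta=I$ and $0<\eta<\gamma$. Then
\[
(\beta,\gamma)=(\beta,\eta)+(\eta,\gamma-\eta)+(\beta-\eta,\gamma-\eta).
\]
The first term is at most $0$ because $\beta$ is imaginary. The second is at most $-2$ because $\gamma\in\Sigma_0$. The third is at most $0$ because the two vectors have disjoint supports.

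If the sum is $-2$, then $(\beta,\eta)=0$, so $(\beta,\alpha_i)=0$ for all $i\in I$. If $\beta\le\gamma$, then $\beta=\eta$ is isotropic. Otherwise we may exchange $\beta$ and $\gamma$, which gives (1).
\end{proof}

Call a summand $\beta$ \emph{separated} if $\beta$ and $\tv-\beta$ have disjoint supports. By \eqref{eq:minus2}, the decomposition $\tv=\beta+(\tv-\beta)$ is then balanced.

\begin{proposition}\label{prop:classification}
Let $\tv\in\Sigma_0$ and let $\LL$ be a codimension 2 leaf. At least one of the following holds.
\begin{enumerate}
\item[(A)] For every imaginary summand $\beta=\beta_t$ with $t\ge1$, either $\tv=\beta+(\tv-\beta)$ is balanced, or $\beta$ is an affine datum of level $2$.
\item[(B)] The summands are pairwise distinct, and there is an index $t$ with $n_t=1$ such that every $\beta_u$, $u\ne t$, is real or separated.
\end{enumerate}
\end{proposition}
\begin{proof}
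Suppose first that $\Delta_\LL$ has type $\widehat A_1$, so $\tv=\beta_0+\beta_1$. If one summand is real, then (B) holds. Otherwise we use Lemma \ref{lem:min}. Since $\beta_0\not\le\beta_1$, either the decomposition is balanced, or $\beta_1$ is isotropic and $2\beta_1\le v$. In the latter case the level is $2$ by \eqref{eq:minus2}. So (A) holds.

In the other types $(\beta_t,\beta_u)\in\{0,-1\}$ for $t\ne u$. Let $\beta=\beta_t$ be imaginary, with $t\ge1$. If $\beta=\beta_u$ for some $u\ne t$, then the even number $(\beta,\beta)$ is $0$ and $2\beta\le v$. So $\beta$ is an affine datum of level $2$.

Suppose that $\beta$ occurs only once. By Lemma \ref{lem:min} its support is disjoint from those of the other imaginary summands. Thus $I=\Supp\beta\cap\Supp(\tv-\beta)$ is the set of real summands supported in $\Supp\beta$. We view $I$ as a set of vertices of $\Delta_\LL$. If no vertex of $I$ is adjacent to $t$, then $(\beta,\alpha_i)=0=(\tv,\alpha_i)$ for $i\in I$, and the decomposition is balanced.

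So (A) can fail only if, for some such $t$, a neighbor $u_1$ of $t$ lies in $I$. We show that (B) then holds. As $n_t=1$, the graph $\Delta'=\Delta_\LL\setminus\{t\}$ is connected. Let $I_1$ be the component of $I$ containing $u_1$. Let $u\in\Delta'\setminus I_1$ be adjacent to some $i\in I_1$. Then $u\notin I$, so $\beta_u$ and $\beta$ have disjoint supports. Therefore
\[
(\beta,\beta_u)\le(\alpha_i,\beta_u)<0 ,
\]
and $u$ is a second neighbor of $t$.

In types $\widehat D$ and $\widehat E$ the vertex $t$ has only one neighbor, so $I_1=\Delta'$. In type $\widehat A$ the graph $\Delta'$ is a path whose ends are the neighbors of $t$. So either $I_1=\Delta'$, or $I_1=\Delta'\setminus\{u\}$ with $u$ the end other than $u_1$. In the last case all summands except $\beta_u$ are supported in $\Supp\beta$, so $\beta_u$ is separated. In every case (B) holds.
\end{proof}

\subsection{The block decomposition}\label{ss:blocks}
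We use a variant of the canonical decomposition of \cite{CB02} that also splits $T^*R$. Suppose that the arrows of $Q^\infty$ can be divided into two nonempty sets, spanning subquivers $P$ and $P'$ with exactly one common vertex, and that this vertex has dimension $1$. Then
\[
T^*R=T^*R_P\oplus T^*R_{P'},\qquad G=G_P\times G_{P'},\qquad G_P:=\Big(\prod_{i\in P}\GL(V_i)\Big)\Big/\C^*.
\]
The two components of $\theta$ are generic. Hence $\pp$, $\M_\pp^\theta$, $\kappa$ and $\WN(v,w)$ all split as products.

We cut in this way until no cut is possible, and call the pieces \emph{blocks}. The vertex of a block nearest to $\infty$ has dimension $1$ and serves as its framing vertex. A vertex that has dimension at least $2$, or belongs to $S_\Ess$, lies with all its arrows in a single block. It is not the framing vertex of that block.

\begin{proposition}\label{prop:blocks}
Every block is of one of the following types:
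\begin{enumerate}
\item[(i)] a single arrow or loop whose ends have dimension $1$;
\item[(ii)] a framed quiver whose dimension vector lies in $\Sigma_0$;
\item[(iii)] an affine quiver with dimension vector $m\delta$, $m\ge2$, with a one-dimensional framing at an extending vertex.
\end{enumerate}
The moment map $\mu$ is flat.
\end{proposition}
\begin{proof}
Take a block not of type (i), with dimension vector $\beta$. As it cannot be cut, it has no loop at a vertex of dimension $1$ and no bridge between two such vertices. Hence $(\beta,\alpha_i)\le0$ if $\beta_i=1$. The same holds for $\beta_i\ge2$ by dominance. By Theorem \ref{thm:CB}(2) the block has type (ii) or (iii). Flatness is clear in type (i), and in the other two types it follows from \cite[Theorem 1.1]{Su06}.
\end{proof}

In type (i) the quiver variety is a point or $\C^2$. In type (iii) the affine quiver variety is $S^m(\C^2/\Gamma)$ for a finite group $\Gamma\subset\SL_2(\C)$. Its Namikawa-Weyl group is $W_{\mathrm{fin}}\times\ZZ/2$, where $W_{\mathrm{fin}}$ is the finite Weyl group of the affine quiver \cite[Proposition 2.2]{BC20}. The rank of this group equals $\dim\pp$, so for such a block the surjection $\kappa$ is an isomorphism.

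\section{The symplectic Springer action}\label{sec:springer}
The family $\mathcal Y\to B_Y$ is topologically trivial \cite{Nam10}. This gives ring isomorphisms $\tp_b\colon H^*(Y,\ZZ)\to H^*(\mathcal Y_b,\ZZ)$. For general $b$ the map $\mathcal Y_b\to\mathcal X_{q(b)}$ is an isomorphism. So each $\nu\in\WN(v,w)$ gives an isomorphism
\[
\Psi_\nu\colon\mathcal Y_b\cong\mathcal X_{q(b)}\cong\mathcal Y_{\nu b}.
\]

\begin{definition}[{\cite[Definition 4.7]{MN19}}]
The \emph{symplectic Springer action} of $\nu$ on $H^*(Y,\ZZ)$ is $\tp_b^{-1}\circ\Psi_\nu^*\circ\tp_{\nu b}$.
\end{definition}

This action is faithful already on $H^2$ \cite[Lemma 4.8]{MN19}. For generic $\lambda$ we have $\M_\lambda=\mathcal Y_{\kappa(\lambda)}$, and we write $\tp_\lambda$ for $\tp_{\kappa(\lambda)}$. The tautological bundles extend over $\M_\pp^\theta$, so $\tp_\lambda$ preserves their Chern classes. By Kirwan surjectivity this property determines $\tp_\lambda$.

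Let $v$ be dominant, so that $\mu$ is flat. Let $\mathcal A$ be the group of graded Poisson automorphisms $\phi$ of $\M_\pp^0$ that cover a linear automorphism $\bar\phi$ of $\pp$ and restrict to the identity on $X=\M_0^0$.

\begin{proposition}\label{prop:universal}
There is a unique homomorphism $\iota\colon\mathcal A\to\WN(v,w)$ such that $\kappa\circ\bar\phi=\iota(\phi)\circ\kappa$. For general $\lambda$, the map $\phi\colon\M_\lambda\to\M_{\bar\phi\lambda}$ equals $\Psi_{\iota(\phi)}$. Hence the symplectic Springer action of $\iota(\phi)$ is $\tp_\lambda^{-1}\circ\phi^*\circ\tp_{\bar\phi\lambda}$.
\end{proposition}
\begin{proof}
The composition $\M_\pp^\theta\to\mathcal Y\to\mathcal X$ identifies $\M_\pp^0$ with $\mathcal X\times_{B_X}\pp$. Since $\phi|_X=\id$, the maps $q\kappa$ and $q\kappa\bar\phi$ classify the same deformation of $X$, so they are equal. Thus $\pp$ is the union of the finitely many subspaces $\ker(\kappa\bar\phi-\nu\kappa)$, and one of them is all of $\pp$. As $\kappa$ is surjective, this $\nu=\iota(\phi)$ is unique, and $\iota$ is a homomorphism.

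It remains to prove that $\psi=(\id_{\mathcal X}\times\bar\phi)^{-1}\circ\phi$ is the identity. It is a graded Poisson automorphism over $\pp$. Let $\mathfrak m$ be the ideal of $X$ in $\C[\M_\pp^0]$, and suppose $\psi^*\equiv\id$ modulo $\mathfrak m^k$. This holds for $k=1$. By flatness $\mathfrak m^k/\mathfrak m^{k+1}=S^k\pp^*\otimes\C[X]$. The components of $\psi^*-\id$ in this space are Poisson derivations $D$ of $\C[X]$ of degree $-2k$.

Contracting the symplectic form with $D$ gives a closed $1$-form of weight $2-2k\le0$ on $X^\reg$. We have $H^1(X^\reg,\C)=0$ by \cite[Proposition 4.12]{Wu24}, so this form is $df$ for a holomorphic function $f$. By normality $f$ extends to $X$, and we may assume that it vanishes at the cone point. Then $f$ is homogeneous of weight at most $0$, so $f=0$ and $D=0$. By induction $\psi^*\equiv\id$ modulo every power of $\mathfrak m$, and hence $\psi=\id$.
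\end{proof}

\section{Maffei's action and tautological bundles}\label{sec:maffei}

\subsection{Maffei's isomorphism}
For $\sigma\in W_Q$ there is an isomorphism
\[
\Phi_\sigma\colon\M_\pp^\theta(v,w)\to\M_\pp^{\sigma\theta}(\sigma\bullet v,w)
\]
covering $\sigma$, and $\Phi_{\sigma\sigma'}=\Phi_\sigma\Phi_{\sigma'}$. See \cite[Section 3]{Maf02} and \cite[Section 2.1.3]{BL21}. We may move $\theta$ in its chamber so that the finitely many translates we use are generic.

We recall what $\Phi_{s_i}$ does. Orient the arrows at $i$ away from $i$, and let $T_i$ be the direct sum of the spaces at their heads. These arrows and their opposites give maps $A\colon V_i\to T_i$ and $B\colon T_i\to V_i$. The isomorphism keeps all other arrows, and replaces $(V_i,A,B)$ by $(V_i',A',B')$ with
\begin{equation}\label{eq:maffei}
A'B'=AB-\lambda_i\id_{T_i}.
\end{equation}
For $\lambda_i\ne0$ this determines $\Phi_{s_i}$ independently of $\theta$, and the sequence
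\begin{equation}\label{eq:ses}
0\to V_i'\xrightarrow{A'}T_i\xrightarrow{B}V_i\to0
\end{equation}
is exact. After reduction by $\GL(V_i)$ at $\lambda_i\ne0$, the map \eqref{eq:maffei} translates a coadjoint orbit in $\mathfrak{gl}(T_i)$ by a scalar. Hence $\Phi_\sigma$ is Poisson. It is clearly graded.

Loops at other vertices do not enter the construction. The relations among the $\Phi_{s_i}$ can be checked over general $\lambda$. There they follow from the loop-free case, by treating the spaces at the vertices with loops as framings.

\begin{definition}
\emph{Maffei's action} of $\sigma\in W(v,w)$ on $H^*(Y,\ZZ)$ is $\tp_\lambda^{-1}\circ\Phi_\sigma^*\circ\tp_{\sigma\lambda}$, for general $\lambda$.
\end{definition}

In \cite{Maf02,Wu24} the cohomology rings are identified by transport in a hyper-K\"ahler family. That family also carries the tautological bundles, so the identification is again $\tp_\lambda$.

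\subsection{The homomorphism $\iota$}

\begin{proof}[Proof of (1) of Theorem \ref{thm:main}]
Uniqueness holds because the symplectic Springer action is faithful. Let $v$ be dominant and $i\in S$. Then $\Phi_{s_i}$ induces a graded Poisson automorphism $\phi_i$ of the affinization $\M_\pp^0$. The algebra $\C[X]$ is generated by traces of oriented cycles, and these involve $A$ and $B$ only through the product $AB$. By \eqref{eq:maffei} they are preserved over $\lambda=0$. So $\phi_i\in\mathcal A$. The $s_i$ generate $W(v,w)$, so we obtain a homomorphism $W(v,w)\to\mathcal A$. Its composition with the map of Proposition \ref{prop:universal} is the required $\iota$.

Now let $v$ be arbitrary. Since $Y$ is nonempty, all the vectors $\sigma\bullet v$ are nonnegative. One of minimal height, say $\sigma_0\bullet v$, is dominant. The graded Poisson isomorphism $\Phi_{\sigma_0}$ identifies the Namikawa-Weyl groups, the maps $\tp$ and the symplectic Springer actions for $v$ and $\sigma_0\bullet v$. It also identifies Maffei's actions, because $\Phi_{\sigma_0}\Phi_\sigma\Phi_{\sigma_0}^{-1}=\Phi_{\sigma_0\sigma\sigma_0^{-1}}$.
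\end{proof}

\begin{proof}[Proof of (2) of Theorem \ref{thm:main}]
The formula for the Chern classes follows from \eqref{eq:ses}. Recall that $\iota(\sigma)=1$ exactly when $\kappa\sigma=\kappa$. This holds for the reflections at the vertices deleted in Section \ref{ss:gens}.

Let $i\in S_\Irr$ with $v_i=1$, and let $j,k$ be its neighbors. The two arrows at $i$ are blocks whose quiver variety is a point. So the line bundles $\V_j\otimes\V_i^*$ and $\V_k\otimes\V_i^*$ on $Y$ are trivial. Since $s_i\lambda-\lambda$ is a multiple of the character $V_j\otimes V_k\otimes V_i^{-2}$, we get $\iota(s_i)=1$.

Let $i\in S_\Ess$. Its block has type (ii) or (iii). In type (ii), $\alpha_i\in\Pi$ by Lemma \ref{lem:sumPi}. The element $\iota(s_i)$ negates this root and fixes its hyperplane pointwise, so it is the simple reflection $s_{\alpha_i}$. In type (iii), $\kappa$ is an isomorphism and the $\iota(s_i)$ generate a copy of $W_{\mathrm{fin}}$. This subgroup has index $2$ and fixes a nonzero vector, while the whole group fixes none. So it is the stabilizer of that vector. Hence the image of $\iota$ is parabolic.

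In both types the functional $\lambda\mapsto\lambda_i$ factors through $\kappa$. So an element of $W_\Ess\cap\ker\iota$ fixes $\alpha_i$ for all $i\in S_\Ess$, and is trivial by \cite[Section 5.4]{Hum90}. By Lemma \ref{lem:product} the kernel is $W_\Irr$.
\end{proof}

\section{Transpositions}\label{sec:transp}
In this section $v$ is dominant.

\subsection{Equivariant ADHM data}
Let $J$ be the vertex set of a connected full subquiver of affine or Dynkin type. By the McKay correspondence there is a finite group $\Gamma\subset\SL(L)$, $L=\C^2$, such that $J$ is the McKay graph of $\Gamma$. In the Dynkin case the trivial representation is removed from the graph. Let $\rho_j$ be the irreducible representation at $j\in J$. For a set $K$ of vertices outside $J$ put
\[
\bV=\bigoplus_{j\in J}V_j\otimes\rho_j,\qquad
F_K=\bigoplus_{k\to j}V_k\otimes\rho_j,\qquad
D_K=\bigotimes_{k\to j}\det(V_k)^{\dim\rho_j}.
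\]
Here $k\to j$ runs over the arrows of the double quiver from $K$ to $J$. Thus $D_K$ is the determinant of $F_K$ as a module over $\prod_{k\in K}\GL(V_k)$. Write $F=F_K$ when $K$ is the whole complement of $J$.

As in \cite{KN90}, the arrows meeting $J$ form the space of tuples
\[
(x_1,x_2)\in(L\otimes\End\bV)^\Gamma,\qquad \ii\in\Hom_\Gamma(F,\bV),\qquad \jj\in\Hom_\Gamma(\bV,F).
\]
The symplectic form is $\tr(dx_1\wedge dx_2+d\ii\wedge d\jj)$. The equations $\mu=0$ at the vertices of $J$ become
\begin{equation}\label{eq:adhm}
[x_1,x_2]+\ii\jj=0 .
\end{equation}
Given a character $\chi$ of $\Gamma$ and isomorphisms of $\Gamma$-modules $h\colon\bV\to\bV^*\otimes\chi$ and $\omega\colon F\to F^*\otimes\chi$, define
\begin{equation}\label{eq:tau}
\tau(x_1,x_2,\ii,\jj)=\big(h^{-1}x_1^*h,\ h^{-1}x_2^*h,\ h^{-1}\jj^*\omega,\ -\omega^{-1}\ii^*h\big).
\end{equation}
This linear map is symplectic and preserves \eqref{eq:adhm}. For $\Gamma$-automorphisms $g$ of $\bV$ and $f$ of $F$,
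\begin{equation}\label{eq:conj}
\tau\,(g,f)\,\tau^{-1}=\big(h^{-1}(g^*)^{-1}h,\ \omega^{-1}(f^*)^{-1}\omega\big).
\end{equation}
The last entry is $f/\det f$ if $\dim F=2$ and $\omega$ is skew, and it is $f/(\det f)^2$ if $\dim F=1$. Changing $h$ changes $\tau$ by an element of $\prod_{j\in J}\GL(V_j)$. We define $j^*$ by $\rho_{j^*}=\rho_j^*\otimes\chi$.

\begin{lemma}\label{lem:selfdual}
Let $M,F,N$ be $\Gamma$-modules with $(2-L)M=F-N$ in the representation ring, and let $\ell=\dim F\in\{1,2\}$. Then $\dim N=\ell$ and $\det N=\det F$. For $\chi=(\det F)^{2/\ell}$, each of $M,F,N$ is isomorphic to its dual tensored with $\chi$.
\end{lemma}
\begin{proof}
The class $(2-L)M$ has dimension $0$ and trivial determinant. This gives the first claim, and then the second claim for $F$ and $N$. Hence $2-L$ annihilates $M^*\otimes\chi-M$. This class has dimension $0$, and the character of $2-L$ vanishes only at the identity. So the class is zero.
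\end{proof}

Call a solution of \eqref{eq:adhm} \emph{regular} if the image of $\ii$ generates $\bV$ under $x_1,x_2$, and $\ker\jj$ contains no nonzero subspace stable under $x_1,x_2$. The next lemma is the algebraic form of the fact that a rank 2 bundle is self-dual up to a twist.

\begin{lemma}\label{lem:rank2}
Let $\dim F=2$, let $\omega$ be skew, and let $r$ be a regular solution of \eqref{eq:adhm}. Then $h$ can be chosen so that $\tau r=r$. Consequently, for any $h$, the points $r$ and $\tau r$ lie in one orbit of $\prod_{j\in J}\GL(V_j)$.
\end{lemma}
\begin{proof}
The tuple $r'=(x_1^*,x_2^*,\jj^*\omega,-\omega^{-1}\ii^*)$ is a regular solution on $\bV^*\otimes\chi$ with the same framing $F$. For a noncommutative polynomial $f$ put $M_f(r)=\jj f(x_1,x_2)\ii\in\End F$. We claim that $M_f(r)=M_f(r')$.

Let $z$ be a linear combination of $x_1$ and $x_2$. Then $\tr(\jj z^k\ii)=-\tr(z^k[x_1,x_2])=0$. Every $M\in\End F$ satisfies $-\omega^{-1}M^*\omega=M-\tr M$. So the claim holds for $f=z^k$. Any homogeneous $f$ is a linear combination of such powers and of products $f_1[x_1,x_2]f_2$. By \eqref{eq:adhm}, $M_{f_1[x_1,x_2]f_2}=-M_{f_1}M_{f_2}$ for both $r$ and $r'$. The claim follows by induction on the degree.

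By regularity, the map $f\otimes u\mapsto f(x_1,x_2)\ii u$ identifies $\bV$ with the quotient of $\C\langle x_1,x_2\rangle\otimes F$ by
\[
\Big\{\sum f_a\otimes u_a\ \Big|\ \sum M_{gf_a}(r)u_a=0\text{ for all }g\Big\}.
\]
The same holds for $r'$, and both identifications are $\Gamma$-equivariant. The resulting isomorphism $h$ carries $r$ to $r'$.
\end{proof}

\subsection{Construction of the transpositions}
For a balanced decomposition $\tv=\beta+\gamma$ put
\[
I=\Supp\beta\cap\Supp\gamma,\qquad B=\Supp\beta\setminus I,\qquad C=\Supp\gamma\setminus I .
\]

\begin{lemma}\label{lem:balanced}
If $I\ne\emptyset$, then $I$ is a connected Dynkin quiver, no arrow joins $B$ to $C$, and $(\beta_I,\gamma_I)=2$. For $J=I$ we have $\dim F_B=\dim F_C=2$.
\end{lemma}
\begin{proof}
For $i\in I$ we have $(\beta_I,\alpha_i)=-(\beta_B,\alpha_i)\ge0$ and $(\gamma_I,\alpha_i)=-(\gamma_C,\alpha_i)\ge0$. Since $\infty\notin I$, each component of $I$ is joined to $B\cup C$. So on each component one of these inequalities is strict. This excludes loops, and the component is Dynkin by \cite[Theorem 4.3]{Kac90}.

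On a connected Dynkin quiver, a dominant vector $\eta>0$ of the root lattice satisfies $\eta\ge\zeta$, where $\zeta$ is the highest root. Indeed, take a maximal root $\eta'\le\eta$. If $(\eta',\alpha_i)<0$, then $(\eta-\eta',\alpha_i)>0$, so $\eta'+\alpha_i\le\eta$ is a larger root. Thus $\eta'$ is dominant and equals $\zeta$.

Hence on each component
\[
(\beta_I,\gamma_I)\ge(\beta_I,\zeta)\ge(\zeta,\zeta)=2,
\]
and likewise with $\beta$ and $\gamma$ exchanged. On the other hand
\[
2=-(\beta,\gamma)=(\beta_I,\gamma_I)-(\beta_B,\gamma_C).
\]
So there is one component, $(\beta_B,\gamma_C)=0$, and the inequalities are equalities. Finally $\zeta_i=\dim\rho_i$, so $\dim F_B=(\beta_I,\zeta)$ and $\dim F_C=(\gamma_I,\zeta)$.
\end{proof}

We now define $\tau$ in three cases. It is the identity on all arrows that are not mentioned. In each case $\tau g\tau^{-1}=\vartheta(g)$ for an automorphism $\vartheta$ of $\prod_{i\in Q_0^\infty}\GL(V_i)$ that preserves the scalars. We describe $\vartheta$ by listing the pullbacks $V_i^\tau$ of the modules $V_i$.

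\smallskip\noindent
\emph{(a) A balanced decomposition with $I=\emptyset$.}
Let $U=\bigoplus\Hom(V_b,V_c)$, summed over the arrows of the double quiver from $B$ to $C$. Then $\dim U=2$, and the arrows between $B$ and $C$ form $U\oplus U^*$. Choose a skew isomorphism $\omega\colon U\to U^*$ and put $\tau(x,y)=(\omega^{-1}y,\omega x)$. This is a symplectic involution. It conjugates $f\in\GL(U)$ to $f/\det f$, so
\begin{equation}\label{eq:sub1}
V_b^\tau=V_b\quad(b\in B),\qquad V_c^\tau=V_c\otimes(\det U)^{-1}\quad(c\in C).
\end{equation}

\smallskip\noindent
\emph{(b) A balanced decomposition with $I\ne\emptyset$.}
Take $J=I$, and write $\bV=\bV_\beta\oplus\bV_\gamma$ according to $v_I=\beta_I+\gamma_I$. Then $(2-L)\bV_\beta=F_B-N$, where $\Gamma$ acts trivially on $N$. By Lemmas \ref{lem:selfdual} and \ref{lem:balanced}, $F_B$ has a $\Gamma$-invariant symplectic form and $\bV_\beta$ is self-dual. The same holds for $F_C$ and $\bV_\gamma$. Define $\tau$ by \eqref{eq:tau}, with $\chi$ trivial and $\omega$ the sum of the two forms. No arrow joins $B$ to $C$, so \eqref{eq:conj} gives
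\begin{equation}\label{eq:sub2}
V_i^\tau=V_{i^*}^*\ \ (i\in I),\qquad V_b^\tau=V_b\otimes D_B^{-1}\ \ (b\in B),\qquad V_c^\tau=V_c\otimes D_C^{-1}\ \ (c\in C).
\end{equation}

\smallskip\noindent
\emph{(c) An affine datum $\delta$ of level $\ell$.}
Take $J=\Supp\delta$, with complement $K$. Then $\dim F=\ell$ and
\[
(2-L)\bV=F-N,\qquad N=\bigoplus_{j\in J}\rho_j^{\oplus-(\tv,\alpha_j)}.
\]
The multiplicities in $N$ are nonnegative by dominance. Lemma \ref{lem:selfdual} provides $\chi$, $h$ and $\omega$, and for $\ell=2$ we take $\omega$ skew. Define $\tau$ by \eqref{eq:tau}. Then
\begin{equation}\label{eq:sub3}
V_j^\tau=V_{j^*}^*\quad(j\in J),\qquad V_k^\tau=V_k\otimes D_K^{-2/\ell}\quad(k\in K).
\end{equation}

In all cases $\V_i^\tau$ denotes the bundle associated with $V_i^\tau\otimes(V_\infty^\tau)^*$. The substitution $V_i\mapsto V_i^\tau$ acts on characters by an involution $\bar\tau$ of $\pp$. The map $\tau$ induces a graded Poisson automorphism of $\M_\pp^0$ covering $\bar\tau$.

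\begin{lemma}\label{lem:parameters}
In cases \textup{(a)} and \textup{(b)} put $J_0=I$. In case \textup{(c)} put $\beta=\delta$ and $J_0=\{j\in J\mid(\tv,\alpha_j)=0\}$. Then:
\begin{enumerate}
\item $J_0\subset S$, and $v_j\ge2$ and $(\beta,\alpha_j)=0$ for $j\in J_0$;
\item $(\bar\tau\lambda)\cdot\beta=-\lambda\cdot\beta$ for all $\lambda\in\pp$;
\item $\bar\tau\lambda=\lambda$ whenever $\lambda\cdot\beta=0$ and $\lambda_j=0$ for all $j\in J_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate from the definitions. In case (a) we have $\bar\tau\lambda=\lambda-(\lambda\cdot\gamma)\det U$, with $\det U\cdot\gamma=2$ and $\lambda\cdot\gamma=-\lambda\cdot\beta$. This gives (2) and (3).

In case (b) we have $(\bar\tau\lambda)_i=-\lambda_{i^*}$ for $i\in I$. Also $(\bar\tau\lambda)_B=\lambda_B-(\lambda\cdot\beta_B)D_B$, and similarly on $C$. Part (2) follows because $\beta_{i^*}=\beta_i$ and $D_B\cdot\beta_B=\dim F_B=2$. The hypotheses of (3) give $\lambda\cdot\beta_B=\lambda\cdot\gamma_C=0$, so $\bar\tau\lambda=\lambda$.

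In case (c) we have $(\bar\tau\lambda)_j=-\lambda_{j^*}$ for $j\in J$, which gives (2). Also $(\bar\tau\lambda)_K=\lambda_K+\frac2\ell(\lambda\cdot v_J)D_K$. The set $J\setminus J_0$ indexes the constituents of $N$. If it has one element, the hypotheses of (3) force $\lambda_J=0$. Otherwise $N=\rho_j\oplus\rho_{j^*}$ is a sum of two distinct characters, since $\det N=\chi$. Then $\lambda_{j^*}=-\lambda_j$ and $v_{j^*}=v_j$, so $\lambda\cdot v_J=0$. In both situations $\bar\tau\lambda=\lambda$.
\end{proof}

\subsection{The action on the affine quiver variety}

\begin{lemma}\label{lem:A1}
Let $T=\C^*$ act symplectically on $E=E_1\oplus E_{-1}$, with weight $\pm1$ on $E_{\pm1}$, where $\dim E_{\pm1}=2$. Let $\mu_T$ be the moment map. A linear symplectic involution $\tau$ that exchanges $E_1$ and $E_{-1}$ acts trivially on $\C[E]^T/(\mu_T)$.
\end{lemma}
\begin{proof}
Write the points of $E$ as $u+\tau u'$ with $u,u'\in E_1$, so that $\tau$ exchanges $u$ and $u'$. Let $\Omega$ be the symplectic form. Up to sign $\mu_T=\Omega(u,\tau u')$. This nondegenerate bilinear form is skew, because
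\[
\Omega(u,\tau u')=\Omega(\tau u,u')=-\Omega(u',\tau u).
\]
As $\dim E_1=2$, the entries of $u\otimes u'-u'\otimes u$ are multiples of $\mu_T$. The entries of $u\otimes u'$ generate $\C[E]^T$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:identity}
Every transposition induces the identity on $X$.
\end{proposition}
\begin{proof}
We must show that $f=\tau^*f$ at all points of $\mu^{-1}(0)$, for every $f\in\C[T^*R]^G$.

\smallskip\noindent\emph{Case (a).}
The torus that rescales all $V_c$, $c\in C$, acts only on $U\oplus U^*$. Apply Lemma \ref{lem:A1}.

\smallskip
For the other cases we \emph{collapse} the quiver. We replace each of the sets $B$ and $C$, or the set $K$, by one loop-free vertex $b$, $c$ or $k$ of dimension $1$. The new vertex is joined to $j\in J$ by as many arrows as the multiplicity of $\rho_j$ in $F_B$, $F_C$ or $F_K$. This does not change the ADHM data or $\tau$. The gauge group of the collapsed quiver is a subgroup of $G$ that fixes the arrows not meeting $J$. So it suffices to prove the claim for the collapsed quiver. When there is one collapsed vertex, a simple representation is a regular solution of \eqref{eq:adhm}.

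\smallskip\noindent\emph{Case (c).}
Let $\ell=2$. The vector $v_J+\alpha_k$ pairs nonpositively with all simple roots, and $k$ is its only vertex of dimension $1$. Alternative (b) of Theorem \ref{thm:CB}(2) would force $\ell=1$. So the vector lies in $\Sigma_0$, simple points are dense in $\mu^{-1}(0)$, and Lemma \ref{lem:rank2} applies.

Let $\ell=1$. Then $F\cong N$, so $v_J=m\delta$. By \cite[Theorem 1.1]{CB02} the affine quiver variety is $S^m(L/\Gamma)$. Its points are represented by tuples with $\ii=\jj=0$, and are determined by the joint spectrum of the commuting operators $x_1,x_2$. Transposition preserves the joint spectrum.

\smallskip\noindent\emph{Case (b).}
Here $\dim F=4$, so Lemma \ref{lem:rank2} does not apply directly. We argue locally at a well-chosen point. After collapsing, $\beta=\beta_I+\alpha_b$ and $\gamma=\gamma_I+\alpha_c$, and still $(\beta,\gamma)=-2$.

\emph{Step 1: $\beta$, $\gamma$ and $\beta+\gamma$ lie in $\Sigma_0$.}
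We have $(\beta,\alpha_i)=0$ for $i\in I$, and $(\beta,\alpha_b)=2-(\beta_I,\beta_I)\le0$. The same holds for $\gamma$. So we may use Theorem \ref{thm:CB}(2) for all three vectors. Its alternative (b) is impossible because $I$ is Dynkin. Alternative (a) is impossible for $\beta+\gamma$, whose only vertices of dimension $1$ are the non-adjacent $b$ and $c$. Suppose (a) holds for $\beta$, and let $\eta$ be the restriction of $\beta$ to the side of the bridge not containing $b$. Then $0=(\beta,\eta)=(\eta,\eta)-1$, although $(\eta,\eta)$ is even. The same argument applies to $\gamma$.

\emph{Step 2: a fixed point.}
Choose simple solutions $r_\beta$ and $r_\gamma$ of dimensions $\beta$ and $\gamma$, and let $r=r_\beta\oplus r_\gamma$. Their framings $F_B$ and $F_C$ have dimension $2$. By Lemma \ref{lem:rank2} we may choose $h=h_\beta\oplus h_\gamma$ so that $\tau r=r$. Since $\omega$ is skew, \eqref{eq:tau} shows that $\tau^2$ is the action of $h^{-1}h^*\in\GL(\bV)$. This element fixes the regular solution $r$, so it is trivial. Thus $\tau^2=1$.

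The stabilizer of $r$ in $G$ is the torus $T\cong\C^*$ that rescales $r_\beta$. By \eqref{eq:conj}, $\tau t\tau^{-1}=t^{-1}$ for $t\in T$.

\emph{Step 3: the symplectic slice.}
Choose a complement $P$ to $\g r$ in $T^*R$ that is stable under $T$ and $\tau$. Put
\[
E=P\cap(\g r)^\perp\cong(\g r)^\perp/\g r .
\]
This symplectic space has weight decomposition $E_0\oplus E_1\oplus E_{-1}$ under $T$. Counting dimensions in weight $1$ gives
\[
\dim E_{\pm1}=\dim(T^*R)_1-2\dim\g_1=-(\beta,\gamma)=2 .
\]
The space $E_0$ is the sum of the tangent spaces at $[r_\beta]$ and $[r_\gamma]$ to the varieties of simple representations of dimensions $\beta$ and $\gamma$. As $h$ and $\omega$ are block diagonal, $\tau$ acts on these varieties by rank 2 transpositions. These are the identity by Lemma \ref{lem:rank2}, so $\tau$ is trivial on $E_0$. By Lemma \ref{lem:A1}, $\tau$ acts trivially on $\C[E]^T/(\mu_T)$.

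\emph{Step 4: conclusion.}
Let $Z$ be the scheme $\mu^{-1}(0)\cap(r+P)$. We have $\mu(r+e)=d_r\mu(e)+\mu(e)$. The kernel of $d_r\mu$ is $(\g r)^\perp$, and its image annihilates the Lie algebra of $T$. Hence $\operatorname{gr}\mathcal O_{Z,r}$ is a quotient of $\C[E]/(\mu_T)$, and $\tau$ acts trivially on its $T$-invariants.

The function $f-\tau^*f$ is $T$-invariant and changes sign under $\tau$. If it were nonzero in $\mathcal O_{Z,r}$, its initial form would have the same two properties, which is impossible. So it vanishes on $Z$ near $r$. The action map $G\times(r+P)\to T^*R$ is a submersion at $(1,r)$. Therefore $f-\tau^*f$ vanishes on a neighborhood of $r$ in $\mu^{-1}(0)$. By Step 1, $\mu^{-1}(0)$ is irreducible, so the function vanishes everywhere on it.
\end{proof}

\begin{proof}[Proof of (3) of Theorem \ref{thm:main}]
By Proposition \ref{prop:identity}, $\tau$ induces an element of $\mathcal A$. Proposition \ref{prop:universal} gives $\iota(\tau)$ and shows that it acts by $\tp_\lambda^{-1}\circ\tau^*\circ\tp_{\bar\tau\lambda}$. The pullback of $\V_i$ under $\tau\colon\M_\lambda\to\M_{\bar\tau\lambda}$ is $\V_i^\tau$. The maps $\tp$ preserve the Chern classes of all bundles associated with $G$-modules, and the formula follows.
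\end{proof}

\section{Generation of the Namikawa-Weyl group}\label{sec:gen}

\subsection{End of the proof}

\begin{proof}[Proof of (4) of Theorem \ref{thm:main}]
Let $H\subset\WN(v,w)$ be generated by all $\iota(\tau)$ and by the $\iota(s_i)$ with $i\in S$ and $v_i\ge2$. We prove that $H=\WN(v,w)$.

We first reduce to a single block. A reflection at a vertex of dimension at least $2$ of a block is also a reflection for $Q$. An affine datum of a block is also one for $Q$. A balanced decomposition of a block extends to one of $\tv$, as follows. Each remaining part of $Q^\infty$ is attached to the block at one vertex of dimension $1$. This vertex lies in the support of exactly one summand, and we add the part to that summand. In all three situations the symmetry for $Q$ is the symmetry for the block times the identity on the other blocks. So we may assume that $Q^\infty$ is a block, and use Proposition \ref{prop:blocks}.

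In type (i) the group is trivial. In type (iii) the $\iota(s_i)$ generate a subgroup of index $2$ that preserves $\lambda\cdot\delta$. The root $\delta$ is an affine datum of level $1$, and its transposition negates $\lambda\cdot\delta$. So $H=\WN(v,w)$.

Now let $\tv\in\Sigma_0$. We make two observations.

\emph{First observation.} Let $\beta$ be a real or separated summand of a codimension 2 leaf, and suppose that $\beta$ is a root of $\WN(v,w)$. Then $s_\beta\in H$. Indeed, if $\beta=\alpha_i$ with $\tv_i\ge2$, then $s_\beta=\iota(s_i)$. Otherwise $\beta$ is separated. By Lemma \ref{lem:parameters}, the transposition of $\tv=\beta+(\tv-\beta)$ negates $\beta$ and fixes its hyperplane pointwise. So $\iota(\tau)=s_\beta$.

\emph{Second observation.} Let $\beta\in\Pi$ be an affine datum, or let $\beta\in\Pi$ be such that $\tv=\beta+(\tv-\beta)$ is balanced. Then $s_\beta\in H$. To see this, take $\tau$ and $J_0$ as in Lemma \ref{lem:parameters}. By Lemma \ref{lem:sumPi}, the vectors $\alpha_j$, $j\in J_0$, also lie in $\Pi$. The element $\iota(\tau)$ fixes pointwise the intersection of the hyperplanes of these simple roots and of $\beta$. By \cite[Section 1.12]{Hum90} it lies in the subgroup generated by $s_\beta$ and the $s_{\alpha_j}=\iota(s_j)$.

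The $\iota(s_j)$ preserve the functional $\beta$, since $(\beta,\alpha_j)=0$. So they commute with $s_\beta$, and $\iota(\tau)=s_\beta^\epsilon\,u$, where $\epsilon\in\{0,1\}$ and $u\in H$ is a product of the $\iota(s_j)$. As $\iota(\tau)$ negates $\beta$, we have $\epsilon=1$. Hence $s_\beta\in H$.

Let $\LL$ be a codimension 2 leaf, and apply Proposition \ref{prop:classification}. In case (A), the two observations show that $H$ contains every simple reflection of $W_\LL$. In case (B), $W_\LL=\widehat W_\LL$ by Theorem \ref{thm:leaves}(2), so all the summands are roots. Since $n_t=1$, the roots $\beta_u$, $u\ne t$, form another system of simple roots of $\widehat W_\LL$. Their reflections lie in $H$ by the first observation. Thus $W_\LL\subset H$ for every $\LL$, and the theorem is proved.
\end{proof}

We also obtain a criterion for Maffei's action to be the whole symplectic Springer action.

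\begin{corollary}\label{cor:iso}
Let $\tv\in\Sigma_0$ with all $v_i>0$. Then $\iota\colon W(v,w)\to\WN(v,w)$ is an isomorphism if and only if there is no affine datum and, in every balanced decomposition, the summand not containing $\infty$ is supported on $S$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:CB}(1), there is no bridge between vertices of dimension $1$ and no affine datum of level $1$. So $\iota$ is injective, with image generated by the simple reflections $s_{\alpha_i}$, $i\in S$.

If the condition holds, then by Lemma \ref{lem:parameters} every $\iota(\tau)$ fixes the common kernel of these $\alpha_i$ pointwise. So it lies in the image, and $\iota$ is surjective by Theorem \ref{thm:main}(4).

Conversely, if $\iota$ is surjective, then $\Pi=\{\alpha_i\mid i\in S\}$. By Lemma \ref{lem:sumPi}, every $0<\beta\le v$ with $(\beta,\tv-\beta)=-2$ is supported on $S$, and hence has $(\beta,\tv)=0$. This gives the condition on balanced decompositions and rules out affine data of level $2$.
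\end{proof}

\subsection{Examples}

\begin{example}
Let $Q$ have one vertex and one loop, with $v\ge2$ and $w\in\{1,2\}$. Then $W(v,w)$ is trivial, and there is one affine datum, of level $w$. Its transposition replaces $\V$ by $\V^*$. So the symplectic Springer action of $\iota(\tau)$ on $H^{2k}(Y,\ZZ)$ is $(-1)^k$.
\end{example}

\begin{example}
Consider the quiver of \cite[Example 2.17]{Wu24}. It is a triangle with vertices $0,1,2$ of dimension $3$, together with a vertex $3$ of dimension $2$ joined to $0$ and to $\infty$. There $W(v,w)=S_2\times S_3$ has index $6$ in $\WN(v,w)=W(G_2)\times S_3$. The triangle gives an affine datum of level $2$, with $D_K=\det V_3$. Its transposition acts by
\[
(\V_0,\V_1,\V_2,\V_3)\mapsto(\V_0^*\otimes\det\V_3,\ \V_2^*\otimes\det\V_3,\ \V_1^*\otimes\det\V_3,\ \V_3).
\]
Together with Maffei's action, it generates the action of $W(G_2)\times S_3$.
\end{example}

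\begin{example}
Let $Q$ be the chain with vertices $1,2,3$ and two loops at the vertex $1$. Take $v=(2,2,2)$ and $w=(0,0,3)$. Then $\tv\in\Sigma_0$ and $S=\{2\}$. The only transposition datum is the balanced decomposition
\[
\tv=(2\alpha_1+\alpha_2)+(\alpha_2+2\alpha_3+\alpha_\infty),
\]
with $I=\{2\}$. By Corollary \ref{cor:iso}, reflection functors alone do not generate $\WN(v,w)$. So transpositions of kind (b) cannot be omitted from Theorem \ref{thm:main}. Here \eqref{eq:sub2} gives $\V_i\mapsto\V_i^*\otimes\det\V_3$ for $i=1,2,3$.
\end{example}

\end{document}
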